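\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\Hs}{\mathsf H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fS}{\mathfrak S}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\title[The Webster--Schoen theorem in the Levi degenerate case]
{The Webster--Schoen theorem for\\ 2-nondegenerate CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

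\begin{document}

\begin{abstract}
The sphere is the only closed strictly pseudoconvex CR manifold with noncompact automorphism group. We prove that there is no such exception among closed, pseudoconvex, 2-nondegenerate CR manifolds of hypersurface type and constant Levi rank: their automorphism groups are always compact. The dimension and the rank are arbitrary, and the CR structure is only assumed to be smooth. The result follows from a local theorem of Montel type, which is false in the strictly pseudoconvex case: CR local diffeomorphisms of bounded multiplicity, with values in a fixed compact set, form a normal family.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed pseudoconvex CR manifold of hypersurface type. If its Levi form is positive definite, the group $\Aut(M)$ of CR automorphisms is compact unless $M$ is the standard sphere. This is the theorem of Webster and Schoen (\cite{We,Sc}; see \cite{Le} for the contributions of Burns and Lee, and \cite{Fra,KM} for other proofs). New exceptions appear as soon as the Levi form degenerates. One is the ellipsoid $|w|^2+|z|^4=1$, and Bedford and Pinchuk classified the exceptions among domains of finite type and Levi corank at most one (\cite{BP}).

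If the Levi form is degenerate everywhere and has constant rank, $M$ is foliated by complex manifolds, its \emph{Levi leaves}. Here the obvious exceptions are the products of a sphere with a compact complex manifold. Products are ruled out by \emph{2-nondegeneracy}, which requires the complex structure transverse to the leaves to vary in every direction along them (see \S\ref{s2}). For short, we call \emph{admissible} a smooth, pseudoconvex, 2-nondegenerate CR manifold of hypersurface type and constant Levi rank. The smooth part of the boundary of an irreducible bounded symmetric domain of rank at least two is admissible, and it has a large noncompact group of automorphisms. Closed examples are described in \S\ref{s31}.

The local geometry of 2-nondegenerate hypersurfaces has been studied intensively (see e.g.\ \cite{Eb,IZ,PZ,SZ,GKS}), and their automorphism groups are known to be Lie groups (\cite{BRWZ}). These results leave open whether a closed admissible manifold can have a noncompact automorphism group, that is, whether this class has its own ``sphere''. We show that it has none.

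\begin{theo}\label{main}
Let $M$ be an admissible CR manifold.
\begin{itemize}
\item[a)] If $M$ is closed, $\Aut(M)$ is a compact Lie group. It preserves a defining 1-form of the CR distribution and a Riemannian metric.
\item[b)] If $\Omega\subset M$ is a connected, relatively compact open subset, $\Aut(\Omega)$ acts properly on $\Omega$.
\end{itemize}
\end{theo}

We assume neither analyticity, nor embeddability, nor constancy of the CR symbol. Both claims come from the following local result.

\begin{theo}\label{montel}
Let $M$, $M'$ be admissible CR manifolds, with $M$ connected, and let $f_j\colon M\to M'$ be CR local diffeomorphisms. Assume that their images lie in a fixed compact set $S$ and that each fibre of each $f_j$ has at most $d$ points, for a fixed $d$. Then a subsequence converges in the $C^\infty$ topology on compact sets. The limit is either a CR local diffeomorphism or a map into a single Levi leaf.
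\end{theo}

The analogous statement fails for the sphere, where automorphisms can concentrate at a point. The proof of Theorem \ref{montel} is a blow-up analysis in the manner of Zalcman and of Sacks and Uhlenbeck (\cite{Za,SU}). The limit spaces are, in intrinsic form, the pseudoconvex models of Gregorovi\v c, Kol\'a\v r and Sykes (\cite{GKS}). The limits exist thanks to a uniform version of the jet parametrisation of Baouendi, Ebenfelt and Rothschild (\cite{BER2}). Concentration would produce, at an intermediate scale, a map between two models that behaves like the inversion of the Heisenberg group. The main point is that 2-nondegeneracy forbids such a map (Proposition \ref{liouville}).

Pseudoconvexity cannot be dropped from Theorem \ref{main}. For $k\geq3$, the closed manifold
$$\{[z:w]\in\bC P^{2k-1}:\ z,w\in\bC^k,\ z\cdot w=0,\ |z|=|w|\}$$
is 2-nondegenerate, has a Levi form of signature $(k-2,k-2)$, and is invariant under the noncompact group $\mathrm{SO}^*(2k)$. Our method does not cover higher orders of nondegeneracy, nor Levi forms whose rank jumps.

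In \S\ref{s2} we fix definitions and charts. In \S\ref{s3} we study the models and prove a Liouville theorem for them. Estimates for rescaled CR maps are given in \S\ref{s4} and used in \S\ref{s5} to exclude concentration. The two theorems are proved in \S\ref{s6}.

\medskip
\noindent{\it Notation.} All objects are $C^\infty$, and \emph{closed} means compact, connected and without boundary. Objects attached to the target of a map carry a prime.

\section{Preliminaries}\label{s2}

\subsection{Admissible CR manifolds}
Let $(\cD,J)$ be a CR structure of hypersurface type on a manifold $M$ of dimension $2n+1$, and let $\cD^{10},\cD^{01}\subset\cD^\bC$ be the involutive $\pm i$-eigenbundles of $J$. Assume that the Levi form has constant complex rank $r$. Its kernel $\cK\subset\cD$ is a $J$-invariant involutive distribution of complex rank $m=n-r$, and $[\cK,\cD]\subset\cD$ (\cite{Fre}). For $Y\in\cK^{10}$, the formula
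$$\tau_Y(Z)=[Y,Z]\mod \cK^{10}+\cD^{01}$$
defines a linear map $\tau_Y\colon\cD^{01}/\cK^{01}\to\cD^{10}/\cK^{10}$, which is tensorial in $Y$.

\begin{definition}
$M$ is \emph{admissible} if its Levi form is semidefinite and of constant rank, $m\geq1$, and $Y\mapsto\tau_Y$ is injective at every point.
\end{definition}

The last two conditions are equivalent to 2-nondegeneracy in the sense of \cite{BER1} (see \cite[Appendix]{KZ}). They imply $r\geq1$. We can therefore fix a global 1-form $\theta$ with $\ker\theta=\cD$ and $d\theta(X,JX)\geq0$ for $X\in\cD$.

The Hilbert--Schmidt norm of $\tau_Y$ with respect to the Levi form does not depend on $\theta$. It defines a canonical Hermitian metric on each Levi leaf. Let $\mu$ be the smooth positive measure on $M$ given by the product of the leafwise volume with the transverse volume form $\theta\wedge d\theta^r$. A CR local diffeomorphism $f\colon M\to M'$ is a local isometry on the leaves, so that
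\begin{equation}\label{vol}
f^*\theta'=u_f\,\theta,\qquad f^*\mu'=u_f^{r+1}\mu
\end{equation}
for a positive function $u_f$.

If $Y\in\cK$, then $\iota_Yd\theta$ vanishes on $\cD$. We fix a 1-form $\alpha$ on $M$ such that $\iota_Yd\theta=\alpha(Y)\theta$ for all $Y\in\cK$.

\subsection{Adapted charts}\label{s22}
Let $(W,\omega)$ be the standard symplectic space $\bR^{2r}$, and let $\Hs=W\times\bR$ be the Heisenberg group. Its points are written $b=(z,t)$, and its product is
$$(z,t)(z',t')=\bigl(z+z',\,t+t'-\tfrac12\omega(z,z')\bigr).$$
The contact form $\theta_0=dt+\frac12\omega(z,dz)$ is left invariant. So are the fields $T=\partial_t$ and $\wt X=\partial_X-\frac12\omega(z,X)\partial_t$, $X\in W$, which satisfy $[\wt X_1,\wt X_2]=-\omega(X_1,X_2)T$.

We give $z$ weight $1$ and $t$ weight $2$, and put $\delta_\rho(z,t)=(\rho z,\rho^2t)$. We denote by $\dist$ the Carnot--Carath\'eodory distance of the Euclidean norm of $W$ and by $B(b,\rho)$ its open balls, and we set $|b|=\dist(0,b)$. On a product with first factor $\Hs$, the dilations $\delta_\rho$ act on that factor only.

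The \emph{Siegel space} $\fS$ is the set of complex structures $J$ on $W$ for which $\omega(\cdot,J\cdot)$ is symmetric and positive definite. We identify $J$ with its $(-i)$-eigenspace $P\subset W^\bC$. Then $\fS$ is an open subset of the complex Lagrangian Grassmannian, biholomorphic to a bounded domain.

On an admissible manifold, $\cD$ descends to a contact distribution on the local leaf spaces of $\cK$. By the theorems of Frobenius and Darboux, each point lies in an \emph{adapted chart}. This means coordinates $(b,y)\in\Hs\times\bR^{2m}$ in which $\cK=\ker db$ and $\theta=g\,\theta_0$ with $g>0$. In such a chart
\begin{equation}\label{beta}
\beta=\alpha-d\log g\quad\text{vanishes on }\cK.
\end{equation}
The bundle $\cD^{01}$ is spanned by $\cK^{01}$ and by fields
\begin{equation}\label{frame}
\wt{X_i(b,y)}+c_i(b,y)\cdot\partial_y,\qquad 1\leq i\leq r,
\end{equation}
where the $X_i(b,y)$ form a basis of a point $P(b,y)\in\fS$. The map $\tau_Y$ is the derivative of $P$ in the direction $Y$.

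\section{The models and their Liouville theorem}\label{s3}

\subsection{The models}\label{s31}
Let $\Sigma$ be a complex manifold of dimension $m\geq1$ and $P\colon\Sigma\to\fS$ a holomorphic immersion. The associated \emph{model} is $\Hs\times\Sigma$, with the admissible CR structure
$$\cD^{01}_{(b,y)}=\{\wt X: X\in P(y)\}\oplus T^{01}_y\Sigma.$$
The left translations and the dilations of $\Hs$ are CR automorphisms of the model.

Models give closed examples. Suppose that $\Sigma$ is the universal cover of a compact manifold with fundamental group $\Gamma$, and that $P$ is equivariant for a homomorphism $\Gamma\to\mathrm{Sp}(W)$. Then the quotient of $(\Hs\setminus\{0\})\times\Sigma$ by $\Gamma\times\langle\delta_2\rangle$ is closed and admissible. Any compact hyperbolic Riemann surface can be used in this way. When $\Gamma$ preserves a lattice of $\Hs$, one also obtains circle bundles over families of abelian varieties.

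\begin{lem}\label{dilate}
Consider an adapted chart centred at $0$. The pull-backs of the CR structure by $\delta_\rho$ extend smoothly in $\rho$ to $\rho=0$, where they give the structure of a model.
\end{lem}

\begin{proof}
The pull-back of $\cD^{01}$ is spanned by $\cK^{01}(\delta_\rho b,y)$ and by the fields
$$\wt{X_i(\delta_\rho b,y)}+\rho\,c_i(\delta_\rho b,y)\cdot\partial_y.$$
These are smooth in $\rho$ up to $\rho=0$, and involutivity passes to the limit. Let $\Sigma$ be the leaf $\{b=0\}$. For $\rho=0$, involutivity says that $P(0,\cdot)$ is holomorphic on $\Sigma$. Its differential is $\tau$, so it is an immersion.
\end{proof}

\subsection{The graded Lie algebra of a model}
Fix a model and a point $y_0\in\Sigma$. Let $\fg$ be the Lie algebra of germs at $(0,y_0)$ of infinitesimal CR automorphisms. Any $\Xi\in\fg$ preserves $\cK$, so its \emph{Hamiltonian} $v=\theta_0(\Xi)$ depends only on $b$.

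\begin{lem}\label{poly}
$\Xi$ is determined by $v$, and $v$ is a polynomial whose degree is bounded independently of $\Xi$. Moreover,
\begin{equation}\label{cube}
\wt X^3v=0\qquad\text{for all }X\in P(y)\text{ and all }y\text{ near }y_0.
\end{equation}
\end{lem}

\begin{proof}
Take holomorphic coordinates $\zeta^a$ on $\Sigma$ and write
$$\Xi=vT+\wt\xi+\sum_a(\gamma^a\partial_{\zeta^a}+\bar\gamma^a\partial_{\bar\zeta^a}),\qquad \xi=\xi(b)\in W.$$
Let $X(y)$ be a local holomorphic section of $P$ and put $Z=\wt X$. The condition $[\Xi,Z]\in\cD^{01}$ reads
\begin{equation}\label{three}
Zv=\omega(X,\xi),\qquad Z\xi-\sum_a\gamma^a\partial_{\zeta^a}X\in P(y),\qquad Z\gamma^a=0.
\end{equation}
If $v=0$, the first equation gives $\xi=0$. The second then gives $\gamma=0$, because $P$ is an immersion. In general, since $P(y)$ is Lagrangian, \eqref{three} yields $Z^2v=\sum_a\gamma^a\omega(X,\partial_{\zeta^a}X)$, and hence $Z^3v=0$.

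Let $\mathcal U$ be the algebra of complex left invariant differential operators on $\Hs$, graded by weight. Let $\mathcal I$ be the left ideal generated by the $\wt X^3$ with $X\in P(y_0)\cup\overline{P(y_0)}$. Since $v$ is real, $\mathcal Iv=0$. Consider the graded module $\mathcal V=\mathcal U/\mathcal I$. The space $\mathcal V/T\mathcal V$ is a quotient of the symmetric algebra of $W^\bC$ in which the cubes of a basis vanish. It is thus finite-dimensional, and $\mathcal V$ is finitely generated over $\bC[T]$.

On the finite-dimensional $\bC(T)$-vector space $\mathcal V\otimes_{\bC[T]}\bC(T)$, the nonzero scalar $T$ is a commutator. Taking traces, we see that this space is zero. So $\mathcal V$ is a finitely generated torsion module, and $\dim_\bC\mathcal V<\infty$. Hence $\mathcal I$ contains all operators of weight at least $k_0$, for some $k_0$, and $v$ is a polynomial of weighted degree less than $k_0$.
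\end{proof}

We identify the elements of $\fg$ with their Hamiltonians. The generators of the left translations preserve $\theta_0$. Their Hamiltonians are $T=1$ and the linear functions of $z$, and their adjoint action is differentiation along the right invariant vector fields. The generator $E$ of the dilations has Hamiltonian $2t$, and $\ad E$ multiplies a homogeneous polynomial of weight $k+2$ by $k$. Therefore
$$\fg=\fg_{-2}+\fg_{-1}+\fg_0+\fg_1+\dots$$
is a finite-dimensional graded Lie algebra, where $\fg_k$ consists of the elements of weight $k+2$.

\subsection{CR maps between models}
Let $\Phi$ be a germ of CR diffeomorphism between two models, sending $(0,y_0)$ to $(0,y_0')$. Since it preserves the Levi leaves,
$$\Phi(b,y)=(\varphi(b),\psi(b,y)),\qquad \varphi^*\theta_0=\lambda\theta_0,\qquad \lambda>0.$$
We call $\lambda$ the \emph{contact factor} and set $v=1/\lambda$. We say that $\Phi$ is \emph{linear} if $\psi$ does not depend on $b$ and $\varphi(z,t)=(Az,\lambda t)$, with $A$ linear and $\lambda$ constant. The next lemma obtains rationality by pulling back vector fields, a device familiar from the theory of Siegel domains (\cite{KMO}).

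\begin{lem}\label{rational}
The function $v$ belongs to $\fg$, and the components of $v\cdot\varphi$ are polynomials. If $v$ is constant, $\Phi$ is linear.
\end{lem}

\begin{proof}
The pull-back of an element $h\in\fg'$ has Hamiltonian $v\cdot(h\circ\varphi)$. Taking for $h$ the functions $1$, $z_i$ and $t$ gives the first claim.

Let $v$ be constant. Then $\varphi=(\varphi^z,\varphi^t)$ is polynomial and $\varphi_*T=\lambda T$. So $\varphi^z$ depends only on $z$, and its differential $A(z)$ satisfies $A(z)^*\omega=\lambda\omega$ for all $z\in W$. Fix $y$ near $y_0$, and let $J_y$ be the complex structure with $(-i)$-eigenspace $P(y)$. Since $\Phi$ is CR, for $b$ near $0$ we have
$$A(z)P(y)=P'(\psi(b,y)),$$
and the holomorphic coordinates of $\psi$ are annihilated by $\wt X$, $X\in P(y)$. Hence the real analytic map $z\mapsto A(z)P(y)$ from $(W,J_y)$ to $\fS$ is holomorphic near $0$, and therefore everywhere. It is constant, because $\fS$ is biholomorphic to a bounded domain.

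As $P'$ is an immersion, $\psi$ does not depend on $b$. Moreover $\varphi^z$ is holomorphic for two constant complex structures, and its differential is a homothety of ratio $\sqrt\lambda$ for the associated metrics. A bounded entire function is constant, so $A$ is constant. Finally, $\varphi^*\theta_0=\lambda\theta_0$ gives $\varphi^t=\lambda t$.
\end{proof}

\begin{prop}\label{liouville}
Assume that, for some constant $C$ and all $X\in W$, the polynomial $v$ satisfies one of the following conditions:
\begin{itemize}
\item[i)] $v>0$ and $|\wt Xv|\leq C|X|\,v$ on $\Hs$;
\item[ii)] for some $b_0$, $v>0$ and $|\wt Xv|\leq C|X|\,v/\dist(b_0,\cdot)$ on $\Hs\setminus\{b_0\}$.
\end{itemize}
Then $\Phi$ is linear.
\end{prop}

\begin{proof}
By Lemma \ref{rational}, it suffices to show that $v$ is constant. Let $l$ be the weighted degree of $v$ and $p\in\fg$ its component of weight $l$. For each $b$, the polynomial $b'\mapsto v(bb')$ has the same top component $p$.

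\smallskip
Assume (i). By the equivalence of norms on polynomials of bounded degree, $\sup_{B(b,1)}v$ has a positive lower bound independent of $b$. By (i), $v(b)\geq e^{-C}\sup_{B(b,1)}v$. Hence $\inf v>0$.

Apply Lemma \ref{rational} to $\Phi^{-1}$. It gives a polynomial $\hat v$ such that $\varphi^{-1}$ is rational and regular on $\{\hat v\neq0\}$. The identity $\hat v\cdot(v\circ\varphi^{-1})=1$ holds near $0$, and hence on all of $\{\hat v\neq0\}$. So $|\hat v|\leq1/\inf v$ everywhere. Thus $\hat v$ is constant, and so is $v$.

\smallskip
Assume (ii) and suppose that $l>0$. As $R\to\infty$, the polynomials $R^{-l}v(b_0\delta_Rb)$ converge to $p(b)$. Therefore $p\geq0$ and $|\wt Xp|\leq C|X|\,p/|b|$ on $\Hs\setminus\{0\}$. By Gronwall's inequality along horizontal curves, the zero set of $p$ is open in the connected set $\Hs\setminus\{0\}$. Hence
\begin{equation}\label{definite}
p>0\quad\text{on }\Hs\setminus\{0\}.
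\end{equation}
Evaluating at $(0,\pm1)$, we see that $4$ divides $l$ and that $p$ contains the monomial $t^{l/2}$.

We claim that $\fg$ is semisimple. Otherwise its radical $\mathfrak r$ contains a nonzero polynomial. Differentiating it repeatedly along right invariant fields, we find $T\in\mathfrak r$. Put $e=\partial_t^{\,l/2-2}p\in\fg_2$ and $h=[T,e]$. Since $h\in[\mathfrak r,\fg]$, the operator $\ad h$ is nilpotent. But $[T,h]=\partial_t^{\,l/2}p$ is a nonzero multiple of $T$, a contradiction.

The Killing form $\langle\cdot,\cdot\rangle$ thus puts $\fg_k$ in duality with $\fg_{-k}$. In particular $\fg_k=0$ for $k>2$, and $l=4$. After rescaling $p$, we have
$$p=t^2+t\,q(z)+p_0(z),\qquad [T,p]=E+q.$$
Write $\fg_0=\bR E+\fs$, where $\fs$ consists of the elements that do not depend on $t$. Then $q\in\fs$. Each $a\in\fs$ acts trivially on $\fg_{-2}$, and hence symplectically on $\fg_{-1}$. By duality, $\ad a$ is traceless on every $\fg_k$ with $k\neq0$, so that $\langle E,a\rangle=0$. Also $\langle[T,p],a\rangle=-\langle p,[T,a]\rangle=0$. It follows that $q$ is orthogonal to both $\fs$ and $E$, and so $q=0$.

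Since $\wt X^2t=0$, we have $\wt X^3(t^2)=0$. So \eqref{cube} gives $\partial_X^3p_0=0$ for $X\in P(y)$ and $y$ near $y_0$. As $p_0$ is a real quartic, it has bidegree $(2,2)$ with respect to $J_y$. Thus all these $J_y$ belong to the group of linear maps that preserve $p_0$, which is compact by \eqref{definite}.

The element $J_{y_0}^{-1}J_y$ of this group is self-adjoint and positive for the metric $\omega(\cdot,J_{y_0}\cdot)$. It must therefore be the identity. So $P$ is constant near $y_0$, which is impossible for an immersion with $m\geq1$. Hence $l=0$.
\end{proof}

The last step is the one that fails in the strictly pseudoconvex case, where the inversion of $\Hs$ satisfies (ii).

\section{The rescalings of a CR map}\label{s4}

\subsection{A uniform estimate for jets}
The following lemma is proved by the method of Segre sets, as in \cite{BER2}. We give the argument because we need uniformity in the CR structures.

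\begin{lem}\label{jets}
Let $\mathcal F$ be a family of admissible CR structures on a neighbourhood of $0\in\bR^{2n+1}$, compact in the $C^\infty$ topology. For all $C_0$ and $k$ there is a constant $C$ with the following property. If $F$ is a germ of CR diffeomorphism between two members of $\mathcal F$ with
$$F(0)=0,\qquad \|j^4_0F\|\leq C_0,\qquad\|(d_0F)^{-1}\|\leq C_0,$$
then $\|j^k_0F\|\leq C$.
\end{lem}

\begin{proof}
We work with a sequence of such germs, omit its index and pass to subsequences freely. We may assume that the source and target structures converge. Call a sequence of formal power series \emph{bounded} if each coefficient is bounded. Composition preserves boundedness. So does the formal implicit function theorem, when the relevant Jacobian has bounded inverse. We must show that the Taylor series of $F$ is bounded.

The formal Frobenius theorem provides $n+1$ independent power series annihilated by $\cD^{01}$. They realise the Taylor series of the CR structure as a formal real hypersurface of $\bC^{n+1}$. We put this hypersurface in normal coordinates (\cite[\S4.2]{BER1}). In this proof only, we write $Z=(z,w)\in\bC^n\times\bC$ for these coordinates and $\zeta=(\chi,\nu)$ for the conjugate variables. The complexified hypersurface is
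$$w=Q(z,\chi,\nu),\quad\text{equivalently}\quad\nu=\bar Q(\chi,Z),$$
with $Q(z,0,\nu)=Q(0,\chi,\nu)=\nu$. All these series can be chosen to depend continuously on the structure near its limit, so they converge. The germ $F$ induces a formal biholomorphism $H=(H_1,H_2)$, with values in $\bC^n\times\bC$, for which $j^4_0H$ and $(d_0H)^{-1}$ are bounded. The Taylor series of $F$ is recovered from $H$ and $\bar H$, so it suffices to show that $H$ is bounded.

On the complexified hypersurface we have $\bar H_2(\zeta)=\bar Q'(\bar H_1(\zeta),H(Z))$. Apply the tangent fields $L_i=\partial_{\chi_i}+\bar Q_{\chi_i}\partial_\nu$ to this identity at most twice. The matrix $(L_i\bar H_1)(0)$ has bounded inverse. Hence, for $|I|\leq2$, the series $\bar Q'_{\chi^I}(\bar H_1(\zeta),H(Z))$ is a bounded series in $Z$, $\zeta$ and $j^2\bar H(\zeta)-j^2\bar H(0)$.

By 2-nondegeneracy, the gradients $\partial_Z\bar Q'_{\chi^I}(0)$, $|I|\leq2$, span $\bC^{n+1}$, also for the limit structure. The implicit function theorem then gives a bounded series $\Psi$ such that, on the complexified hypersurface,
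\begin{equation}\label{refl}
H(Z)=\Psi\bigl(Z,\zeta,j^2\bar H(\zeta)-j^2\bar H(0)\bigr).
\end{equation}
Substitute $\nu=\bar Q(\chi,Z)$ and differentiate at most twice with respect to $Z$. This expresses $j^2H(Z)$ as a bounded series in $Z$, $\zeta$ and $j^4\bar H(\zeta)-j^4\bar H(0)$. Setting $\chi=0$ and $w=0$, so that $\zeta=0$, we find that $(j^2H)(z,0)$ is bounded. So is its conjugate $(j^2\bar H)(\chi,0)$. Setting $\nu=0$ in \eqref{refl}, we conclude that $H(z,Q(z,\chi,0))$ is bounded.

Now $Q(z,\chi,0)=\ell(z,\chi)+O(3)$, where the bilinear form $\ell$ represents the Levi form and has a nonzero limit. Split $H$ into homogeneous parts $H^{(k)}$, giving $w$ weight $2$. The part of degree $k$ of $H(z,Q(z,\chi,0))$ is $H^{(k)}(z,\ell(z,\chi))$ plus terms that involve only the $H^{(i)}$ with $i<k$. The substitution $w=\ell(z,\chi)$ is injective on polynomials, also for the limit of $\ell$. By induction, every $H^{(k)}$ is bounded.
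\end{proof}

\subsection{The scale of regularity}\label{s42}
In the rest of this section and in \S\ref{s5}, $M\subset\Hs\times\bR^{2m}$ is the domain of an adapted chart, $M_0$ is a relatively compact open subset of $M$, and $S\subset M'$ is compact. The letter $f$ stands for a CR local diffeomorphism $M\to M'$ with image in $S$. \emph{Constants may depend on these data, but never on $f$ or on the point of $M_0$ under consideration.}

For $x=(b,y)\in M_0$, put $\kappa_x(b',y')=(bb',y+y')$. Cover $S$ by finitely many relatively compact parts of adapted charts. For each $x'\in S$, choose one of them that contains $x'$ and translate it in the same way. This gives a parametrisation $\kappa'_{x'}$ centred at $x'$. All the $\kappa_x$ and $\kappa'_{x'}$ are defined around the closure of a fixed set $\cQ=B(0,a)\times\{|y|<a\}$. Put
$$\kappa_{x,\rho}=\kappa_x\circ\delta_\rho,\qquad\kappa'_{x',\rho}=\kappa'_{x'}\circ\delta_\rho,\qquad0<\rho\leq1.$$
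By Lemma \ref{dilate}, the CR structures pulled back by these maps lie in a compact family of admissible structures on $\cQ$. Their limits as $\rho\to0$ are models.

Given $f$ and $x\in M_0$, let $s=s_f(x)=u_f(x)^{1/2}$ and define the germs at $0$
$$F^x=\delta_{1/s}\circ(\kappa'_{f(x)})^{-1}\circ f\circ\kappa_x,$$
$$F^{x,\rho}=\delta_{1/\rho}\circ F^x\circ\delta_\rho=(\kappa'_{f(x),\rho s})^{-1}\circ f\circ\kappa_{x,\rho}.$$
They have the form $(\varphi(b),\psi(b,y))$ with $\varphi^*\theta_0=\lambda\theta_0$. For $F^{x,\rho}$, the contact factor $\lambda$ satisfies
\begin{equation}\label{factor}
u_f\circ\kappa_{x,\rho}=s^2\,\lambda\,\frac{g'\circ f}{g}\circ\kappa_{x,\rho}.
\end{equation}

Give $y$ weight $0$. The \emph{excess} of a Taylor coefficient of $F^x$ is the weight of its monomial minus the weight of the component in which it occurs. In passing from $F^x$ to $F^{x,\rho}$, a coefficient of excess $e$ is multiplied by $\rho^e$.

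The equations $\varphi(0)=0$ and $\varphi^*\theta_0=\lambda\theta_0$ show that all coefficients of negative excess vanish. They also show that the part of excess zero is
$$(z,t,y)\longmapsto\bigl(Az,\ \lambda(0)t,\ \psi(0,y)\bigr),\qquad A^*\omega=\lambda(0)\,\omega.$$
This part is uniformly controlled:
\begin{itemize}
\item[--] $\lambda(0)^{\pm1}$ is bounded, by \eqref{factor};
\item[--] $A^{\pm1}$ is bounded, since $A$ intertwines two complex structures that lie in a compact subset of $\fS$;
\item[--] the derivatives at $0$ of $\psi(0,\cdot)$ and of its inverse are bounded, since it is an isometry between two leaf metrics from a compact family, and so is linear in geodesic normal coordinates.
\end{itemize}

\begin{definition}
$N_f(x)$ is the largest of the numbers $1$, $s_f(x)$ and $|c|^{1/e}$, where $c$ runs through the Taylor coefficients of $F^x$ of order at most $4$ and of excess $e>0$.
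\end{definition}

For each single $f$, the function $N_f$ is bounded on $M_0$. We shall bound it independently of $f$.

\begin{lem}\label{scale}
There is a constant $\eta\in(0,\frac12)$ with the following property. If $\rho\leq1/N_f(x)$, then $F^{x,\rho}$ is defined on $U=B(0,\eta)\times\{|y|<\eta\}$ and maps it into a fixed compact subset of $\cQ$. On $U$, its derivatives of each order and the inverse of its differential are uniformly bounded. Moreover
\begin{equation}\label{harnack}
C^{-1}u_f(x)\leq u_f\leq C\,u_f(x)\qquad\text{on }\kappa_{x,\rho}(U).
\end{equation}
\end{lem}

\begin{proof}
We have $\rho\leq1$ and $\rho s\leq1$, so $F=F^{x,\rho}$ is a CR map between two members of our compact family. Its 4-jet at $0$ is bounded by a constant $C_0$. So is $(d_0F)^{-1}$, after enlarging $C_0$, because $d_0F$ is block triangular with diagonal blocks $\lambda(0)$, $A$ and $\partial_y\psi(0)$.

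Fix a small closed Euclidean ball $\cQ_0\subset\cQ$ about $0$. Consider the largest open concentric ball in $\cQ_0$ on which $F$ is defined, takes values in $\cQ_0$, and satisfies the two bounds with $2C_0$ in place of $C_0$. Lemma \ref{jets}, applied to Euclidean translates of the structures, bounds the derivatives of $F$ of every order on this ball. In particular $j^4F$ and $(dF)^{-1}$ are uniformly Lipschitz there, so the radius of the ball has a uniform positive lower bound. Finally $\lambda^{\pm1}$ is bounded on the ball, and \eqref{harnack} follows from \eqref{factor}.
\end{proof}

We define the \emph{energy} of $f$ over a set $G\subset\Hs$, at level $y$, by
$$\cE_{f,y}(G)=\int_{G\times\{|y'-y|<\eta\}}u_f^{r+1}\,d\mu.$$
By \eqref{harnack}, for $x=(b,y)\in M_0$ and $\rho\leq1/N_f(x)$,
\begin{equation}\label{energy}
C^{-1}\bigl(\rho\,s_f(x)\bigr)^{2r+2}\leq\cE_{f,y}\bigl(B(b,\eta\rho)\bigr)\leq C\bigl(\rho\,s_f(x)\bigr)^{2r+2}.
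\end{equation}

\section{The blow-up analysis}\label{s5}

Given maps $f_j$ and levels $y_j$, we write $N_j$, $s_j$ and $\cE_j$ for $N_{f_j}$, $s_{f_j}$ and $\cE_{f_j,y_j}$.

\subsection{Limits with vanishing energy}

\begin{lem}\label{limit}
Let either $O=\Hs$ and $w\equiv1$, or $O=\Hs\setminus\{0\}$ and $w(b)=1/|b|$. Consider maps $f_j$, points $(b_j,y_j)$ and numbers $\rho_j\to0$, and put $x_j(b)=(b_j\,\delta_{\rho_j}b,\,y_j)$. Assume that there is a constant $C_0\geq1$ such that, for each compact set $G\subset O$:
\begin{itemize}
\item[a)] for large $j$, $x_j(G)\subset M_0$ and $\rho_jN_j(x_j(b))\leq C_0w(b)$ on $G$;
\item[b)] $\cE_j(b_j\,\delta_{\rho_j}G)\to0$.
\end{itemize}
Then $\rho_jN_j(x_j(b))\to0$ for every $b\in O$.
\end{lem}

\begin{proof}
For $b\in O$, put $c=c(b)=1/(C_0w(b))$. Let $F_j^b$ be the rescaling $F^{x,\rho}$ of $f_j$ at $x=x_j(b)$ and $\rho=c\rho_j$. By (a), Lemma \ref{scale} applies to it for large $j$. The ball $B(b,\eta c)$ is relatively compact in $O$, so (b) and \eqref{energy} give
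\begin{equation}\label{small}
c\rho_j\,s_j(x_j(b))\longrightarrow0.
\end{equation}
Thus both the source and the target are dilated by factors that tend to zero. Every subsequence of $(F^b_j)$ therefore has a further subsequence that converges smoothly on $U$ to a CR local diffeomorphism $\Phi^b$ between two models. Let $1/v^b$ be its contact factor. By Lemma \ref{rational}, $v^b$ is a polynomial near $0$.

To compare these polynomials, we use the global 1-forms
$$\Upsilon_j=d\log u_{f_j}+\alpha-f_j^*\alpha'.$$
Write $\kappa$ and $\kappa'$ for the two dilated charts that define $F_j^b$, and $\lambda_j^b$ for its contact factor. By \eqref{factor},
$$\kappa^*\Upsilon_j=d\log\lambda^b_j+\kappa^*\beta-(F_j^b)^*\kappa'^*\beta'.$$
By \eqref{beta}, $\beta$ and $\beta'$ contain no $dy$ terms. Since both dilation factors tend to zero, the last two terms tend to zero with all derivatives.

Now $\kappa(b',0)=x_j(b\,\delta_cb')$. So the forms $x_j^*\Upsilon_j$ are locally bounded on $O$ with all derivatives, and along a subsequence they converge to a 1-form $\Upsilon$ on $O$. For each $b\in O$ and each limit $\Phi^b$ along a further subsequence, we have $\Upsilon=-d\log v^b$ near $b$, in the coordinates $b'\mapsto b\,\delta_cb'$. It follows that $\Upsilon$ is real analytic. The uniform bounds of Lemma \ref{scale} also give
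$$|\Upsilon(\wt X)|\leq C\,w\,|X|\qquad\text{on }O.$$

Fix $b$ and use the above coordinates to regard $v^b$ as a polynomial $v$ on $\Hs$. The identity $dv+v\Upsilon=0$ holds near $b$. By analyticity, it holds on the connected set $O$. Hence $v$ has no zeros in $O$, and $|\wt Xv|\leq Cw|X|\,v$ there. So $v^b$ satisfies (i) or (ii) of Proposition \ref{liouville}, and $\Phi^b$ is linear.

All Taylor coefficients of positive excess of $F_j^b$ therefore tend to zero along the chosen subsequence. Together with \eqref{small}, this says that $c\rho_jN_j(x_j(b))\to0$ along it. The argument applies to any subsequence of the original sequence, which proves the claim.
\end{proof}

\subsection{Regularity under small energy}

\begin{prop}\label{eps}
There are constants $\varepsilon>0$ and $C_1\geq1$ such that, whenever $B(b,\rho)\times\{y\}\subset M_0$ and $\cE_{f,y}(B(b,\rho))\leq\varepsilon$, one has $N_f(b,y)\leq C_1/\rho$.
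\end{prop}

\begin{proof}
Otherwise there are $f_j$, $(b_j,y_j)$ and $\rho_j$ such that
$$\cE_j(B(b_j,\rho_j))\to0,\qquad R_j=\tfrac14\rho_jN_j(b_j,y_j)\to\infty.$$
The $\rho_j$ are bounded, so $N_j(b_j,y_j)\to\infty$. We drop $y_j$ from the notation and use the standard point selection.

Start from $b=b_j$. If the ball $B(b,R_j/N_j(b))$ contains a point where $N_j>2N_j(b)$, replace $b$ by that point, and repeat. The radii of the successive balls are at most $2^{-i}\rho_j/4$, $i\geq0$, so all the balls lie in $B(b_j,\rho_j)$. The process stops, since $N_j$ is bounded on $M_0$. It ends at a point $b_j'$ such that $n_j=N_j(b_j')\to\infty$ and
$$N_j\leq2n_j\quad\text{on }B(b_j',R_j/n_j)\subset B(b_j,\rho_j).$$
Apply Lemma \ref{limit} with $O=\Hs$, centres $(b_j',y_j)$, scales $1/n_j$ and $C_0=2$. It gives $1=N_j(b_j')/n_j\to0$, which is absurd.
\end{proof}

\subsection{Absence of concentration}

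\begin{prop}\label{bound}
For any $V>0$ and any compact set $M_1\subset M_0$, there is a constant $C$ such that $N_f\leq C$ on $M_1$ for all $f$ with $\int_Mu_f^{r+1}d\mu\leq V$.
\end{prop}

\begin{proof}
Suppose that $n_j=N_j(b_j,y_j)\to\infty$, with $(b_j,y_j)\in M_1$. Choose integers $k=k_j\to\infty$ so slowly that $k^{2k+1}/n_j\to0$. The $k$ annuli
$$\{b:\ k^{2i-1}/n_j\leq\dist(b_j,b)<k^{2i+1}/n_j\},\qquad1\leq i\leq k,$$
are disjoint. So one of them, say $G_j$ with index $i_j$, has $\cE_j(G_j)\leq V/k_j$. Put $\rho_j=k^{2i_j}/n_j$. Then
$$\rho_j\to0,\qquad\rho_jn_j\to\infty,\qquad G_j=\{\rho_j/k_j\leq\dist(b_j,\cdot)<k_j\rho_j\}.$$

Let $b$ range over a compact subset of $\Hs\setminus\{0\}$. For large $j$, the balls $B(b_j\delta_{\rho_j}b,\rho_j|b|/2)$ lie in $G_j$, and $G_j\times\{y_j\}\subset M_0$. By Proposition \ref{eps},
$$\rho_jN_j(x_j(b))\leq2C_1/|b|.$$
Hence Lemma \ref{limit} applies with $O=\Hs\setminus\{0\}$. Fix $b$ with $|b|=1$ and write $x_j(b)=(b_j',y_j)$. We obtain $\rho_jN_j(b_j',y_j)\to0$.

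For large $j$, we may therefore use \eqref{energy} at the point $(b_j',y_j)$ with $\rho=2\rho_j/\eta$. Since $s_j\leq N_j$,
$$\cE_j(B(b_j,\rho_j))\leq\cE_j(B(b_j',2\rho_j))\leq C\bigl(\rho_jN_j(b_j',y_j)\bigr)^{2r+2}\longrightarrow0.$$
Proposition \ref{eps} now gives $n_j\leq C_1/\rho_j$ for large $j$. This contradicts $\rho_jn_j\to\infty$.
\end{proof}

\section{Normal families and the compactness of the automorphism group}\label{s6}

We return to arbitrary admissible manifolds.

\begin{proof}[Proof of Theorem \ref{montel}]
By \eqref{vol}, $\int_Mu_{f_j}^{r+1}d\mu\leq d\,\mu'(S)$. Given $x\in M$, take an adapted chart around it. Proposition \ref{bound} provides a number $\rho>0$ with $\rho\leq1/N_{f_j}(x)$ for all $j$. By Lemma \ref{scale}, on $U$ we have
\begin{equation}\label{final}
f_j\circ\kappa_{x,\rho}=\kappa'_{f_j(x),\,\rho s_j(x)}\circ F_j^{x,\rho},\qquad\rho s_j(x)\leq1,
\end{equation}
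where the derivatives of $F_j^{x,\rho}$ and the inverse of its differential are uniformly bounded. So all derivatives of the $f_j$ are locally bounded, and a subsequence converges smoothly on compact sets to a CR map $f$.

The functions $u_{f_j}$ converge to a function $u$. By \eqref{harnack} and the connectedness of $M$, either $u>0$ everywhere or $u\equiv0$. In the first case, \eqref{final} shows that $f$ is a local diffeomorphism. In the second case $s_j(x)\to0$, and \eqref{final} shows that $f$ maps a neighbourhood of each point into a Levi leaf. It then maps all of $M$ into one leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (b). Let $f_j\in\Aut(\Omega)$, and suppose that there are points $x_j$ such that both $x_j$ and $f_j(x_j)$ stay in a compact subset of $\Omega$. Theorem \ref{montel} applies to $f_j$ and to $f_j^{-1}$, with $S=\overline\Omega$ and $d=1$. Along a subsequence, they converge to maps $f,h\colon\Omega\to\overline\Omega$.

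Since $u_{f_j}(x_j)\,u_{f_j^{-1}}(f_j(x_j))=1$, neither limit maps $\Omega$ into a leaf. So both are CR local diffeomorphisms. By the inverse function theorem and $C^1$ convergence, each point $f(x)$ belongs to $f_j(\Omega)=\Omega$ for large $j$. Thus $f(\Omega)\subset\Omega$, and likewise $h(\Omega)\subset\Omega$. Passing to the limit, $h\circ f=f\circ h=\mathrm{Id}$. Hence $f_j\to f$ in $\Aut(\Omega)$, and the action is proper.

If $M$ is closed, the case $\Omega=M$ shows that $\Aut(M)$ is compact in the $C^\infty$ topology. Averaging $\theta$ and any Riemannian metric with respect to Haar measure gives an invariant defining form and an invariant metric. So $\Aut(M)$ is a closed subgroup of the isometry group of a closed Riemannian manifold, and hence a compact Lie group.
\end{proof}

We record two further consequences.

\begin{cor}
Let $M$, $M'$ be closed admissible manifolds. For each $d$, the CR covering maps $M\to M'$ of degree $d$ form a compact set in the $C^\infty$ topology. In particular, they fall into finitely many homotopy classes.
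\end{cor}

\begin{proof}
By \eqref{vol}, such a map satisfies $\int_Mu_f^{r+1}d\mu=d\,\mu'(M')$. This identity passes to the limits given by Theorem \ref{montel}. These limits are therefore local diffeomorphisms, and so coverings of degree $d$.
\end{proof}

\begin{cor}
No model $\Hs\times\Sigma$ is CR equivalent to a relatively compact open subset of an admissible manifold.
\end{cor}

\begin{proof}
We may assume that $\Sigma$ is connected. The dilations form a noncompact closed group of automorphisms that fixes $\{0\}\times\Sigma$, so the claim follows from Theorem \ref{main} (b).
\end{proof}

Thus the compactification of the Heisenberg group by the sphere has no counterpart among admissible manifolds.

\end{document}
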